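\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex*}{Example}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathsf{X}}
\newcommand{\YY}{\mathsf{Y}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\mass}{\mathsf{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BVloc}{\mathrm{BV_{loc}}}
\newcommand{\Wloc}{\mathrm{W^{1,1}_{loc}}}
\newcommand{\Lloc}{\mathrm{L^1_{loc}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\per}{Per}

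\begin{document}

\title[BV homeomorphisms between metric surfaces]{Sharp bounds for BV and Sobolev homeomorphisms between metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homeomorphism between two $2$-Ahlfors regular metric surfaces has locally bounded variation if and only if its inverse does. No Poincaré inequality is assumed, only one infinitesimal bound on each measure is needed for each implication, and the two total variations are compared with the optimal constant. We also determine exactly when the inverse is Sobolev. For arbitrary surfaces of locally finite area the equivalence is false, but a variation defined through lengths of level sets is always the same for a homeomorphism and its inverse.
\end{abstract}

\maketitle

\section{Introduction}

Hencl, Koskela and Onninen \cite{HKO} showed in 2007 that the class of planar BV homeomorphisms is closed under inversion. D'Onofrio and Schiattarella \cite{DS} later found identities between the variations of such a map and those of its inverse. In 2021, Brena and Campbell \cite[Theorem 1]{BC} extended the first result to homeomorphisms $f:G\to\Omega$, where $G\subseteq\RR^2$ is open and $\Omega$ is an open subset of a complete metric measure space that supports a weak $(1,1)$-Poincaré inequality and is $2$-Ahlfors regular, that is,
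\begin{equation}\label{Ahlfors}
C'r^2\le\mass(B_r(x))\le C''r^2
\end{equation}
for radii smaller than the diameter. They also showed that $|\DD f|(G)$ and $|\DD f^{-1}|(\Omega)$ are comparable, with a constant depending on \eqref{Ahlfors} and on the Poincaré inequality.

This leaves several questions. Is the Poincaré inequality needed? Must one of the two spaces be the plane? What is the best constant? Does the result hold on all surfaces of locally finite Hausdorff $2$-measure, the setting of \cite{EIR,MN,MR}? We answer these four questions.

By a \emph{surface} we mean a separable metric space that is a topological $2$-manifold without boundary. A \emph{metric measure surface} is a surface with a locally finite Borel measure $\mass$. For $a,b>0$ we consider the conditions
\begin{align}
&\mass\ge a\HH^2,\label{L}\tag{L$_a$}\\
&\liminf_{r\to0}\frac{\mass(B_r(x))}{\pi r^2}\le b\quad\text{for every }x\notin E,\label{U}\tag{U$_b$}
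\end{align}
where $E$ is a Borel set, possibly empty, that is $\sigma$-finite for the codimension one measure $\HH^h$ of Subsection \ref{haus}. Ahlfors regularity implies both, with $a=C'/\pi$ and $b=C''/\pi$. Our main result is the following.

\begin{mthm}\label{main}
Let $f:\XX\to\YY$ be a homeomorphism between metric measure surfaces, where $\XX$ satisfies \eqref{L} and $\YY$ satisfies \eqref{U}. Then
\begin{equation}\label{maineq}
|\DD f^{-1}|(f(U))\le 2\,\frac ba\,|\DD f|(U)\quad\text{for every open }U\subseteq\XX.
\end{equation}
The factor $2$ can be replaced by $\pi/2$ if $\XX$ is an open subset of the Euclidean plane with the Lebesgue measure, and by $4/\pi$ if $\YY$ is. These three constants are optimal.

In particular, if both surfaces satisfy both conditions, then $f\in\BVloc(\XX,\YY)$ if and only if $f^{-1}\in\BVloc(\YY,\XX)$.
\end{mthm}

For $f:G\to\Omega$ as in \cite{BC}, but without the Poincaré inequality, this gives
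\[
\frac{C'}4\,|\DD f|(G)\le|\DD f^{-1}|(\Omega)\le\frac{C''}2\,|\DD f|(G),
\]
and neither $1/4$ nor $1/2$ can be improved.

As a consequence, the Luzin conditions in \cite[Theorem 2]{BC} can be replaced by a necessary and sufficient condition. Let $J_f$ be the density, with respect to $\mass_\XX$, of the absolutely continuous part of $B\mapsto\mass_\YY(f(B))$.

\begin{mthm}\label{sobolev}
Let $f:\XX\to\YY$ be a homeomorphism between metric measure surfaces that both satisfy \eqref{L} and \eqref{U} for some $a,b>0$. Then $f^{-1}\in\Wloc(\YY,\XX)$ if and only if $f\in\BVloc(\XX,\YY)$ and
\begin{equation}\label{fd}
|\DD f|(B)=0\quad\text{for every Borel set $B$ with }\mass_\YY(f(B))=0.
\end{equation}
If $f\in\Wloc(\XX,\YY)$, then \eqref{fd} is equivalent to the finite distortion condition $|\DD f|(\{J_f=0\})=0$.
\end{mthm}

For planar Sobolev maps this criterion is due to \cite{HK,HMPS}. Meier and Rajala \cite{MR} proved Sobolev regularity of the inverse for injective maps from a surface of locally finite area into $\RR^2$, assuming a locally square integrable upper gradient and locally integrable distortion.

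If $\mass=\HH^2$, then \eqref{L} is automatic and the inequality in \eqref{U} holds almost everywhere with $b=1$. One might therefore hope to drop all hypotheses. This is not possible: our last example is a homeomorphism of $\RR^2$ onto a rectifiable surface in $\RR^3$ of locally finite area, which is in $\mathrm W^{1,p}_{\mathrm{loc}}$ for every $p<\infty$ and whose inverse is not in $\BVloc$. Brena and Campbell asked whether a Sobolev homeomorphism of $\RR^3$, restricted to almost any plane, has a BV inverse. The example shows that, if the images carry $\HH^2$, this can fail on every horizontal plane.

There is, however, a statement that needs no hypothesis. For a continuous real function $u$, let $\KK_u$ be the integral over $t$ of the length of $\{u=t\}$, after the one-point components have been discarded. This is a version of Kronrod's planar variation \cite{Kr}. For a continuous map $f$, let $\VV_f$ be the least measure above $\KK_{\psi\circ f}$ for all $1$-Lipschitz $\psi$ (see Subsection \ref{level}). When the domain is Euclidean, $\VV_f=|\DD f|$, so the next result is a metric form of the identities of \cite{DS}.

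\begin{mthm}\label{identity}
Let $f:\XX\to\YY$ be any homeomorphism between surfaces. Then $\VV_{f^{-1}}(f(U))=\VV_f(U)$ for every open $U\subseteq\XX$.
\end{mthm}

\subsection{Overview of the proof}
As in \cite{DS,BC}, we argue by slicing. Since there are no coordinate lines, we slice by the level sets of all $1$-Lipschitz functions. The only topological input is a separation theorem in the plane, used in a similar way in \cite{BC,MN}. It shows that a quantity measuring how the level sets of two functions cross is symmetric in the two functions. This leads to Theorem \ref{identity}.

It then remains to prove a two-sided coarea inequality for continuous functions:
\[
\frac{\pi a}4\,\KK_u\le|\DD u|\quad\text{under \eqref{L}},\qquad
|\DD u|\le\frac{\pi b}2\,\KK_u\quad\text{under \eqref{U}}.
\]
For $\mass=\HH^2$, an inequality of the first kind was proved by Esmayli, Ikonen and Rajala \cite{EIR} for monotone Sobolev functions. Meier and Ntalampekos \cite{MN} used uniformization to obtain it, with the constant above, for continuous functions with an upper gradient in $\mathrm L^2_{\mathrm{loc}}$. They too discard the one-point components. We need the inequality for BV functions. The symmetry lets us work on the level sets of a Lipschitz function instead of those of $u$, and this is why no Poincaré inequality is required.

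For the second inequality we must bound perimeter by length. A covering argument loses the optimal constant, so we build the competitors by duality, adapting Howroyd's proof of Frostman's lemma \cite{Ho}.

\section{Preliminaries}

\subsection{General material}
All distances are denoted by $\dist$, and $B_r(x)$ is the \emph{closed} ball; this choice does not affect \eqref{U}. Surfaces are locally compact but need not be complete. We write $W\Subset V$ if the closure of $W$ is a compact subset of $V$. A \emph{disc} is an open subset of a surface that is homeomorphic to $\RR^2$. For $u$ locally Lipschitz we set
\[
\lip(u)(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{\dist(y,x)}.
\]
This is an upper gradient of $u$: its integral along a rectifiable curve bounds the difference of the values of $u$ at the endpoints.

\subsection{Hausdorff measures}\label{haus}
We normalize $\HH^k$ so that it equals $\LL^k$ on $\RR^k$, and put $\omega_1=2$, $\omega_2=\pi$. If $\mu$ is a locally finite Borel measure on a surface and $B$ is Borel, then by \cite[Theorem 2.4.3]{AT}
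\begin{equation}\label{density}
\limsup_{r\to0}\frac{\mu(B_r(x))}{\omega_kr^k}\ge\theta\ \text{ for all }x\in B\quad\Longrightarrow\quad\mu(B)\ge\theta\HH^k(B).
\end{equation}
This is why \eqref{Ahlfors} implies \eqref{L}. Eilenberg's inequality (\cite[2.10.25]{Fe}, \cite{EH}) states that, for $\varphi$ real valued and $1$-Lipschitz,
\begin{equation}\label{eilenberg}
\int_\RR^*\HH^1(B\cap\{\varphi=s\})\dd s\le\frac4\pi\,\HH^2(B).
\end{equation}
The Borel measure $\HH^h$ is defined by
\[
\HH^h(B):=\sup_{\delta>0}\,\inf\Big\{\sum_i\frac{\mass(B_{2r_i}(x_i))}{r_i}: B\subseteq\bigcup_iB_{r_i}(x_i),\ 0<r_i<\delta\Big\}.
\]
If $\mass$ is doubling, it is comparable to the usual codimension one measure.

\subsection{Curves and continua}
A \emph{continuum} is a compact connected set with more than one point, and an \emph{arc} is a homeomorphic image of $[0,1]$. Every continuum satisfies $\HH^1(C)\ge\diam C$, and the length of an arc equals its $\HH^1$ measure. If a curve $\gamma$ is parametrized by arc-length and is injective on a Borel set $T$, the area formula (see \cite[2.10.13]{Fe}) gives
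\begin{equation}\label{area}
\HH^1(\gamma(T))=\LL^1(T).
\end{equation}

\begin{lemma}\label{continua}
A continuum $C$ with $\HH^1(C)<\infty$ is arcwise connected and is the image of a rectifiable curve. Moreover, countably many arcs in $C$ cover $\HH^1$-almost all of $C$.
\end{lemma}

For the first sentence see \cite[Theorem 4.4.7]{AT} and \cite[Theorem 2]{EHa}. For the second, join a fixed point by arcs to the points of a dense sequence. The finite unions of these arcs converge to $C$ in the Hausdorff distance, so their measures tend to $\HH^1(C)$ by Go\l\k{a}b's semicontinuity theorem \cite[Theorem 4.4.17]{AT}.

\subsection{BV and Sobolev maps}
We use the same definitions as \cite{BC}. Let $U$ be an open subset of a metric measure surface $\XX$. For $u\in\Lloc(U)$,
\[
|\DD u|(U):=\inf\liminf_n\int_U\lip(u_n)\dd\mass,
\]
where the infimum runs over sequences of locally Lipschitz functions converging to $u$ in $\Lloc(U)$. We put $\per(A,U):=|\DD\chi_A|(U)$. The total variation is lower semicontinuous in $\Lloc$, is the restriction of a Borel measure to open sets, and satisfies
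\begin{equation}\label{coarea}
|\DD u|(U)=\int_\RR\per(\{u>t\},U)\dd t.
\end{equation}
These facts need neither doubling nor a Poincaré inequality; see \cite{Mi,AD}.

For a continuous map $f:\XX\to\YY$, following \cite{Am}, $|\DD f|$ is the least measure above all $|\DD(\psi\circ f)|$ with $\psi:\YY\to\RR$ $1$-Lipschitz. Thus $|\DD f|(U)$ is the infimum of $\lambda(U)$ over the finite Borel measures $\lambda$ on $U$ such that
\begin{equation}\label{defD}
|\DD(\psi\circ f)|(V)\le\lambda(V)\quad\text{for all open $V\subseteq U$ and all $1$-Lipschitz }\psi,
\end{equation}
with $\inf\emptyset=\infty$. We write $f\in\BVloc(\XX,\YY)$ if $|\DD f|$ is locally finite, and $f\in\Wloc(\XX,\YY)$ if in addition $|\DD f|\ll\mass$. Locally finite Borel measures on a surface are outer regular, so inequalities between them need only be checked on open sets.

\subsection{Connectedness}
We use two classical facts. The first is the boundary bumping lemma.

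\begin{lemma}\label{bump}
Let $F$ be connected and $x\in F$. If $F\cap B_r(x)$ is compact and different from $F$, then it contains a continuum through $x$ of diameter at least $r$.
\end{lemma}

\begin{thm}[{\cite[V.14.3]{Ne}}]\label{separates}
If a closed subset of $\RR^2$ separates two points, then one of its connected components separates them.
\end{thm}

We apply Theorem \ref{separates} in discs. The separating component is closed in the disc and is not a point. By Lemma \ref{bump}, it is therefore a union of continua.

\section{Main results}

\subsection{Level sets}\label{level}
In this subsection $\XX$ is an arbitrary surface. For $u:\XX\to\RR$ continuous, let $Z(u)$ be the union of all continua on which $u$ is constant, and let $Z_t(u):=Z(u)\cap\{u=t\}$.

Given an open set $V$, exhaust it by compact sets $Q_k$, each contained in the interior of the next. Let $Z^k(u,V)$ be the union of the continua in $Q_k$ of diameter at least $1/k$ on which $u$ is constant, and let $Z^k_t(u,V):=Z^k(u,V)\cap\{u=t\}$. The sets $Z^k(u,V)$ are compact by Blaschke's selection theorem, and they increase to $V\cap Z(u)$ by Lemma \ref{bump}. Each component of $Z_t^k(u,V)$ has diameter at least $1/k$. Hence, \emph{if $Z_t^k(u,V)$ has finite length, it is a finite disjoint union of continua}.

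For $Q$ compact, $t\mapsto\HH^1(Q\cap\{u=t\})$ is Borel, because the corresponding functions for $\HH^1_\delta$, computed with open covers, are upper semicontinuous. We can therefore define, for $V$ open,
\[
\KK_u(V):=\int_\RR\HH^1(V\cap Z_t(u))\dd t.
\]
On any open set where $\KK_u$ is locally finite, the same formula defines a Borel measure, by the monotone class theorem. For a continuous map $f:\XX\to\YY$ we define $\VV_f(U)$ in the same way as $|\DD f|(U)$, with $\KK_{\psi\circ f}$ in place of $|\DD(\psi\circ f)|$ in \eqref{defD}.

Finally, for $u,v:\XX\to\RR$ continuous and $V$ open, we set
\[
M(u,v;V):=\LL^2\big((u,v)(V\cap Z(u))\big)=\int_\RR\LL^1\big(v(V\cap Z_t(u))\big)\dd t.
\]
The planar set here is $\sigma$-compact, so Fubini's theorem applies. Notice that $M$ does not involve the distance of $\XX$.

\begin{lemma}\label{symmetry}
We have $M(u,v;V)=M(v,u;V)$.
\end{lemma}

\begin{proof}
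Let $P:=(u,v)(V\cap Z(u))$ and $P':=(u,v)(V\cap Z(v))$, and let $P_t,P'_t$ be their sections at first coordinate $t$. We show that $P_t\setminus P'_t$ is countable. This gives $M(u,v;V)=\LL^2(P)\le\LL^2(P')=M(v,u;V)$, and we conclude by exchanging $u$ and $v$.

Let $s\in P_t\setminus P_t'$, and take $x\in V\cap Z_t(u)$ with $v(x)=s$. Choose a disc $D$ with $x\in D\subseteq V$ and, by Lemma \ref{bump}, a continuum $C\subseteq D\cap\{u=t\}$ through $x$. As $x\notin Z(v)$, the image $v(C)$ is an interval $[\alpha,\beta]\ni s$ with $\alpha<\beta$.

For $\sigma\in(\alpha,\beta)$, the set $D\cap\{v=\sigma\}$ separates two points of $C$ in $D$. By Theorem \ref{separates}, so does one of its components. This component lies in $Z(v)$, and it meets $C$ because $C$ is connected. Thus $(\alpha,\beta)\subseteq P'_t$. Since $s\in[\alpha,\beta]\setminus P_t'$, the point $s$ is an endpoint of a component of the interior of $P'_t$. There are only countably many such points.
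\end{proof}

The next proposition recovers $\KK_u$ from $M$.

\begin{prop}\label{char}
Let $u:\XX\to\RR$ be continuous and let $\lambda$ be a finite Borel measure on an open set $U$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\KK_u(V)\le\lambda(V)$ for all open $V\subseteq U$;
\item[(ii)] $M(u,\varphi;V)\le\lambda(V)$ for all open $V\subseteq U$ and all $1$-Lipschitz $\varphi:\XX\to\RR$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $1$-Lipschitz functions do not increase $\HH^1$, (i) implies (ii).

Assume (ii). Disintegrate $\lambda$ with respect to $u$, and multiply the conditional probabilities by the density of the absolutely continuous part of $u_\#\lambda$. This gives finite Borel measures $\lambda_t$ on $U$ such that, for each Borel set $B\subseteq U$, the function $t\mapsto\lambda_t(B)$ is the density of the absolutely continuous part of $I\mapsto\lambda(B\cap u^{-1}(I))$. In particular $\int\lambda_t(B)\dd t\le\lambda(B)$. It is therefore enough to prove that, for almost every $t$,
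\begin{equation}\label{goal}
\HH^1(B)\le\lambda_t(B)\quad\text{for all Borel }B\subseteq U\cap Z_t(u).
\end{equation}

For an open interval $I$, condition (ii) applied to $V\cap u^{-1}(I)$ reads
\[
\int_I\LL^1\big(\varphi(V\cap Z_t(u))\big)\dd t\le\lambda(V\cap u^{-1}(I)).
\]
By Lebesgue's differentiation theorem, for almost every $t$,
\begin{equation}\label{slice}
\LL^1\big(\varphi(V\cap Z_t(u))\big)\le\lambda_t(V).
\end{equation}
Take a dense sequence $(x_i)$ in $\XX$ and a countable base of $U$. Almost every $t$ satisfies \eqref{slice} simultaneously for all $\varphi_i:=\dist(\cdot,x_i)$ and all finite unions $V$ of basic sets. Fix such a $t$.

Let $C\subseteq U\cap\{u=t\}$ be a continuum. Then $\diam C=\sup_i\LL^1(\varphi_i(C))$, while $\lambda_t(C)$ is the infimum of $\lambda_t(V)$ over the finite unions $V\supseteq C$ of basic sets. Hence
\begin{equation}\label{diam}
\diam C\le\lambda_t(C).
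\end{equation}
By Lemma \ref{bump}, this gives $\lambda_t(B_r(x))\ge r$ for $x\in U\cap Z_t(u)$ and $r$ small. So $\HH^1(U\cap Z_t(u))\le2\lambda_t(U)<\infty$ by \eqref{density}. It follows that $U\cap Z_t(u)$ is a countable union of continua of finite length. By Lemma \ref{continua}, it now suffices to prove \eqref{goal} for Borel subsets of an arc $J\subseteq U\cap Z_t(u)$.

The length of an arc is the supremum of the sums of the diameters of finitely many pairwise disjoint subarcs. Thus \eqref{diam} gives $\HH^1(J')\le\lambda_t(J')$ for every subarc $J'$ of $J$. The inequality extends to relatively open subsets of $J$ and then, by outer regularity, to Borel subsets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Let $\varphi:\XX\to\RR$ and $\psi:\YY\to\RR$ be $1$-Lipschitz, and let $V\subseteq U$ be open. Since $M$ is invariant under homeomorphisms, Lemma \ref{symmetry} gives
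\[
M(\psi\circ f,\varphi;V)=M(\psi,\varphi\circ f^{-1};f(V))=M(\varphi\circ f^{-1},\psi;f(V)).
\]
Apply Proposition \ref{char} in $\XX$ and in $\YY$. It shows that a finite measure $\lambda$ on $U$ lies above every $\KK_{\psi\circ f}$ if and only if $f_\#\lambda$ lies above every $\KK_{\varphi\circ f^{-1}}$ on $f(U)$. The two measures have the same total mass.
\end{proof}

\subsection{Coarea inequalities}
From now on $\XX$ is a metric measure surface. We first show that a coarea inequality for Lipschitz functions passes to BV functions with the same constant.

\begin{prop}\label{lower}
Let $c>0$ be such that $c\,\KK_\varphi\le\mass$ for every $1$-Lipschitz $\varphi$. Then
\[
c\,\KK_u(U)\le|\DD u|(U)
\]
for every continuous $u$ and every open $U$. One can take $c=\pi a/4$ under \eqref{L}, and $c=1$ in open subsets of the Euclidean plane.
\end{prop}

\begin{proof}
The last sentence follows from \eqref{eilenberg} and from the Euclidean coarea formula. For the first, we may assume $|\DD u|(U)<\infty$. By Proposition \ref{char} and Lemma \ref{symmetry}, it is enough to show that
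\begin{equation}\label{lowergoal}
c\,M(\varphi,u;V)\le|\DD u|(V)
\end{equation}
for $\varphi$ $1$-Lipschitz and $V\subseteq U$ open.

Let $u_n\to u$ in $\Lloc(V)$, with $u_n$ locally Lipschitz. Pass to a subsequence that realizes $\liminf_n\int_V\lip(u_n)\dd\mass$ and converges to $u$ outside a Borel set $N$ with $\mass(N)=0$. Since $c\,\KK_\varphi\le\mass$, for almost every $s$ we have $\HH^1(N\cap Z_s(\varphi))=0$ and $\HH^1(Z_s^k(\varphi,V))<\infty$ for all $k$.

Fix such an $s$, and let $C$ be one of the finitely many components of $Z^k_s(\varphi,V)$. Any two points $x,y\in C\setminus N$ are joined by a rectifiable arc in $C$, so
\[
|u(x)-u(y)|=\lim_n|u_n(x)-u_n(y)|\le\liminf_n\int_C\lip(u_n)\dd\HH^1.
\]
By Lemma \ref{bump}, $C\setminus N$ is dense in $C$. As $u$ is continuous, the right hand side therefore bounds $\LL^1(u(C))$. Summing over the components and letting $k\to\infty$, we get
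\[
\LL^1\big(u(V\cap Z_s(\varphi))\big)\le\liminf_n\int_{V\cap Z_s(\varphi)}\lip(u_n)\dd\HH^1.
\]
We integrate in $s$ and use Fatou's lemma:
\[
c\,M(\varphi,u;V)\le c\liminf_n\int_V\lip(u_n)\dd\KK_\varphi\le\liminf_n\int_V\lip(u_n)\dd\mass.
\]
Taking the infimum over the sequences $(u_n)$ proves \eqref{lowergoal}.
\end{proof}

The hypothesis on $c$ is also necessary, because $|\DD\varphi|\le\mass$. Moreover, if $u$ has an upper gradient $g\in\Lloc$, the same proof with $u$ and $g$ in place of $u_n$ and $\lip(u_n)$ gives $c\,\KK_u\le g\mass$. This extends the inequality of \cite{MN} from square integrable to integrable upper gradients.

The reverse inequality rests on the following estimate.

\begin{lemma}\label{perimeter}
Assume \eqref{U}. Let $S$ be a finite union of continua of finite length with $\HH^h(S\cap E)=0$. If $A,W\subseteq\XX$ are open and $\partial A\cap W\subseteq S$, then
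\[
\per(A,W)\le\frac{\pi b}2\,\HH^1(S).
\]
\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$. Fix $p>\frac{\pi b}2\HH^1(S)$ and $\delta>0$, and write $\tau_{x,r}:=(r-\dist(x,\cdot))_+$. Consider the finite sums
\begin{equation}\label{sums}
w=\sum_ic_i\tau_{x_i,r_i},\qquad c_i>0,\quad 0<r_i<\delta,\quad\sum_ic_i\mass(B_{r_i}(x_i))\le p,
\end{equation}
including the empty sum. We claim that one of them satisfies $w>1/2$ on $S$.

Suppose not. The restrictions of these sums form a convex subset of $C(S)$ that is disjoint from the open convex set of functions larger than $1/2$. By the Hahn--Banach and Riesz theorems, there is a nonzero signed measure $\nu$ on $S$ with $\int w\dd\nu\le\int g\dd\nu$ for all $w$ as in \eqref{sums} and all continuous $g>1/2$. Any nonnegative continuous function can be added to $g$, so $\nu\ge0$. Normalize it so that $\nu(S)=p$. Then $\int w\dd\nu\le p/2$, and sums with a single term give
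\begin{equation}\label{frostman}
2\int\tau_{x,r}\dd\nu\le\mass(B_r(x))\quad\text{for }x\in\XX,\ 0<r<\delta.
\end{equation}
In particular $2r\,\nu(B_r(x))\le\mass(B_{2r}(x))$ for $2r<\delta$. Hence $\nu(S\cap E)=0$.

Let $C$ be one of the continua that form $S$. By Lemma \ref{continua} there is a surjective curve $\gamma:[0,l]\to C$ parametrized by arc-length. The map $\sigma(x):=\min\gamma^{-1}(x)$ is a lower semicontinuous right inverse of $\gamma$. Let $\tilde\nu$ be the image under $\sigma$ of the restriction of $\nu$ to $C$. As $\gamma$ is $1$-Lipschitz, \eqref{frostman} gives, for $s\in[0,l]$ and $r<\delta$,
\begin{equation}\label{tent}
2\int_0^r\tilde\nu([s-\rho,s+\rho])\dd\rho=2\int(r-|s-s'|)_+\dd\tilde\nu(s')\le\mass(B_r(\gamma(s))).
\end{equation}
For $\tilde\nu$-almost every $s$ we have $\gamma(s)\notin E$, and the limit
\[
\theta(s):=\lim_{\rho\to0}\frac{\tilde\nu([s-\rho,s+\rho])}{2\rho}
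\]
exists in $[0,\infty]$. For such $s$, the left hand side of \eqref{tent} divided by $r^2$ tends to $2\theta(s)$, so $2\theta(s)\le\pi b$ by \eqref{U}. By the differentiation theorem for measures, $\tilde\nu\le\frac{\pi b}2\LL^1$.

If $B\subseteq C$ is Borel, so is $\sigma(B)=\{s\in\gamma^{-1}(B):\sigma(\gamma(s))=s\}$, and \eqref{area} gives
\[
\nu(B)=\tilde\nu(\sigma(B))\le\frac{\pi b}2\LL^1(\sigma(B))=\frac{\pi b}2\HH^1(B).
\]
It follows that $p=\nu(S)\le\frac{\pi b}2\HH^1(S)$. This contradiction proves the claim.

Take $w$ as in the claim and define
\[
u_\delta:=\begin{cases}1-\min\{w,1/2\}&\text{on }W\cap A,\\ \min\{w,1/2\}&\text{on }W\setminus A.\end{cases}
\]
This function equals $1/2$ near $\partial A\cap W$, so it is locally Lipschitz on $W$. With $g:=\sum_ic_i\chi_{B_{r_i}(x_i)}$ we have
\[
\lip(u_\delta)\le g,\qquad|u_\delta-\chi_A|\le w\le\delta g,\qquad\int g\dd\mass\le p.
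\]
Letting $\delta\to0$ we obtain $\per(A,W)\le p$, and the lemma follows.
\end{proof}

\begin{prop}\label{upper}
Assume \eqref{U}. Then
\[
|\DD u|(U)\le\frac{\pi b}2\,\KK_u(U)
\]
for every continuous $u$ and every open $U$. In open subsets of the Euclidean plane the constant can be replaced by $1$.
\end{prop}

\begin{proof}
We may assume $\KK_u(U)<\infty$. Both sides are then measures on $U$, so it is enough to prove $|\DD u|(W)\le\frac{\pi b}2\KK_u(V)$ for open sets $W\Subset V\subseteq D$, where $D\subseteq U$ is a disc. By \eqref{coarea}, this reduces to
\begin{equation}\label{uppergoal}
\per(\{u>t\},W)\le\frac{\pi b}2\,\HH^1(V\cap Z_t(u))\quad\text{for almost every }t.
\end{equation}
The level sets of $u$ are disjoint. By $\sigma$-finiteness, all but countably many $t$ therefore satisfy $\mass(\{u=t\})=0$ and $\HH^h(E\cap\{u=t\})=0$. Fix such a $t$ for which the right hand side of \eqref{uppergoal} is finite.

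Let $(P_i)$ and $(N_j)$ be the at most countably many components of $D\cap\{u>t\}$ and of $D\cap\{u<t\}$. If either family is empty, the perimeter vanishes. Otherwise, Theorem \ref{separates} gives, for each pair $i,j$, a component $F_{ij}$ of $D\cap\{u=t\}$ that separates $P_i$ from $N_j$ in $D$. Put $\Gamma_n:=\bigcup_{i,j\le n}F_{ij}$, and let $A_n$ be the union of the components of $D\setminus\Gamma_n$ that contain some $P_i$ with $i\le n$. Then $A_n$ is open, $\partial A_n\cap D\subseteq\Gamma_n$, and $A_n\cap N_j=\emptyset$ for $j\le n$. In particular $\chi_{A_n}\to\chi_{\{u>t\}}$ pointwise on $D\setminus\{u=t\}$, and so in $\mathrm L^1(W)$.

Given $n$, choose $r>0$ such that the closed $r$-neighbourhood of $W$ is a compact subset of $V$ and $2r<\diam F_{ij}$ for $i,j\le n$. By Lemma \ref{bump}, each point of $\Gamma_n\cap W$ lies in a continuum of diameter at least $r$ contained in this neighbourhood and in $\{u=t\}$. Thus $\partial A_n\cap W\subseteq Z^k_t(u,V)$ for $k$ large. Lemma \ref{perimeter} with $S=Z_t^k(u,V)$ gives
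\[
\per(A_n,W)\le\frac{\pi b}2\,\HH^1(V\cap Z_t(u)),
\]
and \eqref{uppergoal} follows by lower semicontinuity.

In the Euclidean case we replace Lemma \ref{perimeter} by the classical bound $\per(A,W)\le\HH^1(\partial A\cap W)$; see \cite[Proposition 3.62]{AFP}.
\end{proof}

\subsection{Homeomorphisms of bounded variation}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{upper} in $\YY$ to the functions $\varphi\circ f^{-1}$, and Proposition \ref{lower} in $\XX$ to the functions $\psi\circ f$, with $\varphi$ and $\psi$ $1$-Lipschitz. Together with Theorem \ref{identity}, this gives
\[
|\DD f^{-1}|(f(U))\le\frac{\pi b}2\,\VV_{f^{-1}}(f(U))=\frac{\pi b}2\,\VV_f(U)\le\frac{\pi b}2\cdot\frac4{\pi a}\,|\DD f|(U),
\]
which is \eqref{maineq}. If $\XX$ is Euclidean, then $a\le1$ and the factor $4/(\pi a)$ can be replaced by $1$. If $\YY$ is Euclidean, then $b\ge1$ and the factor $\pi b/2$ can be replaced by $1$. Optimality is shown in the first example below.
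\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Apply Theorem \ref{main} to $f$ and to $f^{-1}$. If one of the two maps is in $\BVloc$, then both are, and the measures $|\DD f^{-1}|$ and $f_\#|\DD f|$ are comparable. So $|\DD f^{-1}|\ll\mass_\YY$ is equivalent to \eqref{fd}.

Now let $|\DD f|\ll\mass_\XX$, and let $N$ be an $\mass_\XX$-null Borel set that carries the singular part of $B\mapsto\mass_\YY(f(B))$. The image of $\{J_f=0\}\setminus N$ is $\mass_\YY$-null, so \eqref{fd} implies $|\DD f|(\{J_f=0\})=0$. Conversely, if $\mass_\YY(f(B))=0$, then $J_f=0$ almost everywhere on $B$, and so $|\DD f|(B)\le|\DD f|(\{J_f=0\})$.
\end{proof}

We end with two examples. The first shows that the constants in Theorem \ref{main} are optimal already for normed planes, which are Ahlfors regular and support a Poincaré inequality.

\begin{ex*}
Endow a normed plane with unit ball $B$ with the measure $\pi\LL^2/\LL^2(B)$. Balls of radius $r$ have measure $\pi r^2$, so \eqref{L} and \eqref{U} hold with $a=b=1$. A linear map $T$ between two such planes satisfies $|\DD T|=\|T\|\mass$. Indeed, the upper bound is clear. For the lower bound, take a unit vector $e$ and a linear $\psi$ of norm one with $\psi(Te)=\|T\|$, and use that $\lip(u_n)\ge|\partial_eu_n|$ for any sequence approximating $\psi\circ T$.

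Let $f:\XX\to\YY$ be the identity, and suppose that $\|f\|=1$ and $\|f^{-1}\|=R\ge2$. The ratio of $|\DD f^{-1}|$ to $|\DD f|$ is then $R\,\LL^2(B_\XX)/\LL^2(B_\YY)$. Let $H$ be the hexagon with vertices $(\pm1,\pm1)$ and $(\pm R,0)$, which has area $2R+2$. We let $R\to\infty$ in three cases.
\begin{itemize}
\item If $B_\XX=[-1,1]^2$ and $B_\YY=H$, the ratio is $4R/(2R+2)\to2$.
\item If $\XX$ is Euclidean and $B_\YY=H$, it is $\pi R/(2R+2)\to\pi/2$.
\item If $\YY$ is Euclidean and $B_\XX$ is a rectangle inscribed in the unit circle with short side $2/R$, it is $\frac4\pi\sqrt{1-R^{-2}}\to4/\pi$.
\end{itemize}
\end{ex*}

The weighted planes at the end of \cite{BC} show that neither hypothesis of Theorem \ref{main} can be omitted for general measures. The second example shows that \eqref{U} cannot be omitted even when $\mass=\HH^2$, and that it is not enough to require $\mass(E)=0$. It combines the familiar Cantor function example (see \cite{HK}) with a corrugation of the target.

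\begin{ex*}
Let $C\subseteq[0,1]$ be the ternary Cantor set and let $c$ be the Cantor function, extended continuously by constants to $\RR$. For $k\ge1$, the set $C$ has $2^{k-1}$ gaps of generation $k$, each of length $3^{-k}$. For each such gap $J$, use Vitali's theorem to cover almost all of the strip $J\times\RR$ by disjoint open rhombi
\[
R_i=\{|x-x_i|+k|y-y_i|<r_i\}\subseteq J\times\RR.
\]
Put $F(x,y):=r_i-|x-x_i|-k|y-y_i|$ on $R_i$, and $F:=0$ outside all rhombi. Then $F$ is $1$-Lipschitz in $x$. On the strips of generation $k$ it is $k$-Lipschitz in $y$ and bounded by $3^{-k}$. In particular $F$ is continuous.

Let $\YY\subseteq\RR^3$ be the graph of $F$, with the Euclidean distance and $\mass:=\HH^2$. The part of $\YY$ over $C\times\RR$ is $C\times\RR\times\{0\}$, which is $\mass$-null. In the coordinates $(x,y)$ we therefore have $\mass=w\LL^2$, where $w=\sqrt{2+k^2}$ on the strips of generation $k$ and $w=1$ elsewhere. Since $\sum_kk(2/3)^k<\infty$, the surface $\YY$ has locally finite area. It is also countably rectifiable, so $\mass(B_r(q))/(\pi r^2)\to1$ for $\mass$-almost every $q$.

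Let $h$ be the inverse of $x\mapsto x+c(x)$, which is $1$-Lipschitz, and define the homeomorphism
\[
f:\RR^2\to\YY,\qquad f(s,y):=\big(h(s),y,F(h(s),y)\big).
\]
It is $\sqrt2$-Lipschitz in $s$. It is $(1+k)$-Lipschitz in $y$ when $h(s)$ lies in a gap of generation $k$, which happens on a set of $s$ of measure $2^{k-1}3^{-k}$. For the remaining $s$ it is $1$-Lipschitz in $y$. Hence $f\in\mathrm W^{1,p}_{\mathrm{loc}}(\RR^2,\RR^3)$ for every $p<\infty$, and in particular $f\in\Wloc(\RR^2,\YY)$.

The first component of $f^{-1}$ is $u=x+c(x)$. Let $U\Subset\YY$ be the part of $\YY$ over $(0,1)^2$, and let $u_n\to u$ in $\Lloc(U)$ with $u_n$ locally Lipschitz. The functions $\tilde u_n(x,y):=u_n(x,y,F(x,y))$ are locally Lipschitz in $x$, satisfy $|\partial_x\tilde u_n|\le\sqrt2\lip(u_n)$, and converge to $x+c(x)$ in $\Lloc((0,1)^2)$.

Let $I$ range over the $2^k$ intervals left after removing from $[0,1]$ the gaps of generation at most $k$. On each of them $c$ increases by $2^{-k}$, and $w\ge k$ almost everywhere on $I\times(0,1)$. By lower semicontinuity of the variation in the $x$ direction,
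\[
\liminf_n\int_U\lip(u_n)\dd\mass\ge\frac k{\sqrt2}\sum_I\liminf_n\int_{I\times(0,1)}|\partial_x\tilde u_n|\dd\LL^2\ge\frac k{\sqrt2}.
\]
As $k$ is arbitrary, $|\DD u|(U)=\infty$, and so $f^{-1}\notin\BVloc(\YY,\RR^2)$.

Finally, $\Phi(s,y,z):=f(s,y)+(0,0,z)$ is a homeomorphism of $\RR^3$ in $\mathrm W^{1,p}_{\mathrm{loc}}$ for every $p<\infty$. Its restriction to any horizontal plane is a translate of $f$, so none of these restrictions has an inverse in $\BVloc$.
\end{ex*}

\end{document}
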